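# A short proof of the Alon–Elboim–Sly limit theorems for a random model of forgetting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent uniform points enter a memory one at a time, and a point larger than the current minimum erases that minimum. Alon, Elboim and Sly found the scaling limits of the size of the memory, of its symmetric difference with the set of arrivals above $1-1/e$, and of its profile in the critical window. We give a short proof of all three, with joint convergence. An exact reflection identity reduces them to one invariance principle, whose proof needs drift estimates only at fixed levels.

## 1. Introduction

Let $x_1,x_2,\dots$ be independent and uniform on $(0,1)$. Put $S_0=\emptyset$ and $m_n=\min S_n$, with $m_0=1$. The *memory* $S_n$ is obtained from $S_{n-1}$ by adding $x_n$ and, if $x_n>m_{n-1}$, removing $m_{n-1}$. A removed point is called *forgotten*. Starting from $S_0=\{0\}$, as in [1], gives the same $S_n$ for all $n\ge1$.

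For a level $z$, define

$$
\begin{aligned}
A_n(z)&=\#\{k\le n: x_k>z\},\\
L_n(z)&=\#\{k\le n: x_k\le z,\ x_k\in S_n\},\\
R_n(z)&=\#\{k\le n: x_k>z,\ x_k\notin S_n\}.
\end{aligned}
$$

Let $z_0=1-1/e$. We omit the argument $z$ when $z=z_0$. Thus $L_n+R_n$ is the size of the symmetric difference between $S_n$ and $\{x_k>z_0:k\le n\}$. In [1], $L_n(z)$ is denoted $s(z,n)$.

A subscript $nt$ means $\lfloor nt\rfloor$. For processes, $\Rightarrow$ denotes weak convergence in Skorokhod space on every compact range of the parameters $t\ge0$ and $y\in\mathbb R$. All limits are continuous, so this is equivalent to almost sure uniform convergence on such a range under a suitable coupling, as in [1].

**Theorem.** *Let $(\beta,B)$ be a planar Brownian motion whose coordinates are standard and have correlation $\sqrt{(3-e)/2}$. Put $\sigma=\sqrt2/e$ and $V_t(y)=\sigma B_t+yt$. Then, jointly as $n\to\infty$,*

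$$
\frac{|S_{nt}|-nt/e}{\sqrt n}\ \Rightarrow\ \frac{\sqrt{3-e}}{e}\,\beta_t, \tag{1}
$$

$$
\frac{\big(L_{nt}(z_0+y/\sqrt n),\ R_{nt}(z_0+y/\sqrt n)\big)}{\sqrt n}\ \Rightarrow\ \Big(V_t(y)-\inf_{s\le t}V_s(y),\ -\inf_{s\le t}V_s(y)\Big), \tag{2}
$$

*as processes in $t$ and in $(t,y)$ respectively. In particular, with $B'=-B$ and $M_t=\sup_{s\le t}B'_s$,*

$$
\frac{(L_{nt},R_{nt})}{\sqrt n}\Rightarrow\sigma\,(M_t-B'_t,\ M_t),\qquad \frac{L_{nt}+R_{nt}}{\sqrt n}\Rightarrow\sigma X_t, \tag{3}
$$

*where $X$ is a three-dimensional Bessel process started at $0$. Each of $L_n/\sqrt n$ and $R_n/\sqrt n$ converges in law to $\sigma|B_1|$, and the limit law of $(L_n+R_n)/\sqrt n$ has density*

$$
\frac{e^3x^2}{2\sqrt\pi}\,e^{-e^2x^2/4},\qquad x>0 .
$$

This contains the main results of [1]. Their Theorem 2 is (1), their Theorem 3 is (3) with the limit laws after it, and their Theorem 4 is the first coordinate of (2). Their Theorem 1 also follows: with probability tending to one, $|S_n|=(1+o(1))n/e$ and $L_n+R_n\le\sqrt n\log n$.

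### Previous work

Georgiou, Katkov and Tsodyks [5] considered the process as a model of forgetting. Swart [9] had introduced it earlier as a model of self-organized criticality. He proved that $\limsup m_n=z_0$, found the limit law of the minimum, and suggested reflected Brownian motion as a scaling limit. Alon, Elboim and Sly [1] proved the scaling limits, and theirs is the only proof I know of. They also report an independent, non-quantitative version of their Theorem 1 by Friedgut and Kozma.

We use two ideas from these papers, and prove everything we need about them. One is to give a point $x$ the weight $1/(1-x)$, as in [9] and [1]. The other is to compute a limiting variance from the empirical law of the minimum, as in [1].

### What is new

The contribution is the proof. The joint convergence, and the second coordinate of (2) for $y\ne0$, come with it.

In [1], a *weighted* count of the points below $z$ is approximately the reflection of a process that depends on $z$ through the dynamics. These processes must then be compared across levels, and converted into each quantity of interest.

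We observe that the *unweighted* pair $(L_n(z),R_n(z))$ is exactly the Skorokhod reflection of $|S_n|-A_n(z)$. Here the level enters only through the i.i.d. sum $A_n(z)$. Such identities are classical for queues, and are used in [2, 4] for related models in which the driving process is a random walk. Ours is not a random walk, but it needs to be analysed only at $z_0$. The table shows the savings, using the numbering of the arXiv version of [1].

| Step in [1] | Here |
|---|---|
| Comparison of levels by Freedman's inequality (Proposition 3.7) | The variance of a binomial variable |
| Identification of $R_n$ by two more martingales (Lemma 3.11) | An exact identity, Lemma 1 |
| Six-term decomposition of the size at an auxiliary level (Lemma 3.13) | Adding the two coordinates in Proposition 3 |
| Estimates uniform in the level, with polynomial rates and stretched-exponential tails (Lemmas 3.3, 3.4, 3.9) | One drift computation at a fixed level, Lemma 2 |

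We neither need nor recover those intermediate quantitative estimates.

### Standard tools

Let $\mathcal F_n$ be the $\sigma$-field generated by $x_1,\dots,x_n$. Let $(\zeta_k)$ be uniformly bounded martingale differences in $\mathbb R^d$.

* **Strong law** [7, Theorem 2.18]. Almost surely, $n^{-1}\sum_{k\le n}\zeta_k\to0$.
* **Functional central limit theorem** [3, Theorem 7.1.4]. Suppose that $n^{-1}\sum_{k\le n}\mathbb E[\zeta_k\zeta_k^{\mathsf T}\mid\mathcal F_{k-1}]$ converges almost surely to a constant matrix $\Gamma$. Then $n^{-1/2}\sum_{k\le nt}\zeta_k$ converges weakly to a centred Brownian motion with covariance matrix $\Gamma$.

To identify the limits we use, as [1] does, two facts about a standard Brownian motion $B'$ with running maximum $M$. Both $M_1$ and $M_1-B_1'$ have the law of $|B'_1|$ (Lévy), and $2M-B'$ is a three-dimensional Bessel process (Pitman [8]).

In almost sure bounds, the constant in $O(\cdot)$ may be random and may depend on fixed parameters, but not on $n$.

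## 2. The reflection identity

Define

$$
D_n(z)=|S_n|-A_n(z)=L_n(z)-R_n(z).
$$

The two expressions agree because $S_n$ has $L_n(z)$ points at or below $z$ and $A_n(z)-R_n(z)$ points above $z$.

**Lemma 1.** *For all $z$ and $n$,*

$$
R_n(z)=-\min_{0\le k\le n}D_k(z),\qquad L_n(z)=D_n(z)-\min_{0\le k\le n}D_k(z).
$$

*Proof.* For $k\le n$ we have $D_k(z)\ge-R_k(z)\ge-R_n(z)$. If $R_n(z)=0$, equality holds at $k=0$. Otherwise, let $k\le n$ be the last step at which a point above $z$ was forgotten. That point was the minimum, and $x_k$ was larger still, so $L_k(z)=0$. Hence $D_k(z)=-R_k(z)=-R_n(z)$. This proves the first formula. The second follows from $L_n(z)=D_n(z)+R_n(z)$. ∎

## 3. Fixed levels

Let $w(x)=1/(1-x)$. Then $w(z_0)=e$ and $\int_0^{z_0}w=1$. Let $\mu$ be the probability measure with density $w$ on $[0,z_0]$.

**Lemma 2.** *Almost surely:*

* (a) *$\limsup_n m_n\le z_0$;*
* (b) *$L_n(z)=O(\log n)$ for each $z<z_0$;*
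* (c) *the empirical law of $m_0,\dots,m_{n-1}$ converges weakly to $\mu$.*

*Proof.* Fix $z\in(0,1)$, and put $a=\int_0^z w$, $b=w(z)$ and

$$
W_n=\sum_{x\in S_n,\ x\le z}w(x).
$$

At step $n+1$, this sum gains $w(x_{n+1})$ if $x_{n+1}\le z$. It loses $w(m_n)$ if $m_n\le z$ and $x_{n+1}>m_n$. Since $(1-m)w(m)=1$,

$$
|W_{n+1}-W_n|\le b,\qquad \mathbb E[W_{n+1}-W_n\mid\mathcal F_n]=a-\mathbf 1\{m_n\le z\}. \tag{4}
$$

The strong law therefore gives, almost surely,

$$
W_n=an-\#\{0\le k<n:m_k\le z\}+o(n). \tag{5}
$$

If $z>z_0$, then $a>1$, so $W_n\to\infty$. Hence $m_n\le z$ for all large $n$.

If $z<z_0$, then $a<1$, and we use the usual exponential drift argument (cf. [6]). Choose $\theta\in(0,1/b]$ so small that $\rho:=1-\theta(1-a)+\theta^2b^2<1$. On $\{m_n\le z\}$, (4) and the inequality $e^u\le1+u+u^2$ for $|u|\le1$ give

$$
\mathbb E[e^{\theta W_{n+1}}\mid\mathcal F_n]\le\rho\, e^{\theta W_n}.
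$$

On $\{m_n>z\}$ we have $W_n=0$, so $e^{\theta W_{n+1}}\le e$. Thus $\mathbb Ee^{\theta W_{n+1}}\le\rho\,\mathbb Ee^{\theta W_n}+e$, and by induction $\mathbb Ee^{\theta W_n}\le e/(1-\rho)$ for all $n$. By Markov's inequality, $\mathbb P(\theta W_n>2\log n)$ is summable. So, almost surely,

$$
L_n(z)\le W_n=O(\log n).
$$

Now (5) shows that $n^{-1}\#\{0\le k<n:m_k\le z\}\to a=\mu([0,z])$.

Applying the two cases to all rational $z\in(0,1)$ proves (a), (b) and (c). ∎

## 4. The invariance principle

**Proposition 3.** *We have*

$$
n^{-1/2}\big(D_{nt},\ A_{nt}-nt/e\big)\Rightarrow(Y_t,Z_t),
$$

*where $(Y,Z)$ is a centred planar Brownian motion with*

$$
\operatorname{Var}Y_1=\frac2{e^2},\qquad \operatorname{Var}Z_1=-\operatorname{Cov}(Y_1,Z_1)=\frac{e-1}{e^2}.
$$

*Proof.* **Step 1: a martingale with this limit.** For $m<1$, put

$$
h(m,x)=w(x)\mathbf 1\{x\le z_0\}-w(m)\mathbf 1\{x>m\},\qquad g(x)=\mathbf 1\{x>z_0\}-1/e .
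$$

Both functions integrate to zero over $x\in(0,1)$. Hence

$$
N_n:=\sum_{k=1}^n h\big(m_{k-1}\wedge\tfrac34,\ x_k\big)\qquad\text{and}\qquad A_n-n/e=\sum_{k=1}^n g(x_k)
$$

are martingales. The cutoff $3/4$, which exceeds $z_0$, serves only to make the increments bounded.

The conditional covariance matrix of the $k$-th increments is a bounded continuous function of $m_{k-1}$. By Lemma 2(c), its time average converges almost surely to the covariance matrix of $(h(m,x),g(x))$, where $m$ has law $\mu$ and $x$ is an independent uniform variable. Using $\int_0^x w^2=w(x)-1$, we compute

$$
\begin{aligned}
\mathbb E\,h^2&=2\int_0^{z_0}w^2-2\int_0^{z_0}w(x)\int_0^x w(m)^2\,dm\,dx=2\int_0^{z_0}w=2,\\
\mathbb E\,hg&=\mathbb E\big[h\,\mathbf 1\{x>z_0\}\big]=-\frac1e\int_0^{z_0}w^2=-\frac{e-1}{e},\\
\mathbb E\,g^2&=\frac{e-1}{e^2}.
\end{aligned}
$$

The functional central limit theorem now gives

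$$
n^{-1/2}\big(N_{nt}/e,\ A_{nt}-nt/e\big)\Rightarrow(Y_t,Z_t). \tag{6}
$$

**Step 2: replacing $N/e$ by $D$.** Put

$$
\varepsilon_n=\max_{k\le n}|N_k-eD_k|,\qquad D_n^*=\max_{k\le n}|D_k|,\qquad N_n^*=\max_{k\le n}|N_k|.
$$

It suffices to show that $\varepsilon_n/\sqrt n\to0$ in probability.

By Lemma 2(a), the cutoff affects only finitely many steps. So, up to $O(1)$, $N_n$ is the total weight of the arrivals in $[0,z_0]$ minus the total weight of the forgotten points, both up to time $n$. The forgotten points in $[0,z_0]$ cancel. Writing $\mathcal L_n$ and $\mathcal R_n$ for the sets of points counted by $L_n$ and $R_n$, we get

$$
N_n=\sum_{x\in\mathcal L_n}w(x)-\sum_{x\in\mathcal R_n}w(x)+O(1).
$$

Since $D_n=L_n-R_n$, it follows that

$$
|N_n-eD_n|\le\sum_{x\in\mathcal L_n\cup\mathcal R_n}|w(x)-e|+O(1).
$$

Fix $\delta\in(0,1/3)$, and choose $0<z_-<z_0<z_+<1$ with $|w-e|\le\delta$ on $[z_-,z_+]$. Split the last sum into three parts.

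* Points above $z_+$ contribute $O(1)$, since by Lemma 2(a) only finitely many of them are ever forgotten.
* Points below $z_-$ contribute at most $eL_n(z_-)=O(\log n)$, by Lemma 2(b).
* The remaining points contribute at most $\delta(L_n+R_n)\le3\delta D_n^*$, by Lemma 1.

Taking the maximum over times up to $n$ gives $\varepsilon_n\le3\delta D^*_n+O(\log n)$. Also $2D_n^*\le eD_n^*\le N_n^*+\varepsilon_n$. Therefore $2\varepsilon_n\le3\delta(N_n^*+\varepsilon_n)+O(\log n)$, and since $3\delta<1$,

$$
\varepsilon_n\le3\delta N_n^*+O(\log n)\qquad\text{almost surely.}
$$

The sequence $N_n^*/\sqrt n$ is tight by (6), and $\delta$ is arbitrarily small. Hence $\varepsilon_n/\sqrt n\to0$ in probability. ∎

## 5. Proof of the theorem

**The size.** Since $|S_n|=D_n+A_n$, Proposition 3 gives

$$
n^{-1/2}\big(|S_{nt}|-nt/e\big)\Rightarrow Y_t+Z_t .
$$

Both $\operatorname{Var}(Y_1+Z_1)$ and $\operatorname{Cov}(Y_1+Z_1,Y_1)$ equal $(3-e)/e^2$. So $\beta=e(Y+Z)/\sqrt{3-e}$ and $B=Y/\sigma$ are standard Brownian motions with the stated correlation, and (1) holds.

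**The critical window.** By the definition of $D_n(z)$,

$$
\frac{D_{nt}(z_0+y/\sqrt n)}{\sqrt n}=\frac{D_{nt}}{\sqrt n}+G_n(t,y),\qquad G_n(t,y):=\frac{A_{nt}(z_0)-A_{nt}(z_0+y/\sqrt n)}{\sqrt n}.
$$

For fixed $(t,y)$ and large $n$, the variable $\sqrt n\,G_n(t,y)$ is $\operatorname{sgn}(y)$ times a binomial variable with parameters $\lfloor nt\rfloor$ and $|y|/\sqrt n$. So $G_n(t,y)$ has mean tending to $yt$ and variance at most $t|y|/\sqrt n$, and it tends to $yt$ in probability.

This convergence is uniform on compact sets. Indeed, on each of the regions $y\ge0$ and $y\le0$, the function $G_n$ is monotone in each variable. On each cell of a fine finite grid it therefore lies between its values at two corners, while $yt$ is uniformly continuous on compact sets. Consequently, jointly with (1),

$$
n^{-1/2}D_{nt}(z_0+y/\sqrt n)\Rightarrow Y_t+yt=V_t(y).
$$

By Lemma 1, the left side of (2) is exactly the image of this process under the map

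$$
f\longmapsto\Big(f(t,y)-\inf_{s\le t}f(s,y),\ -\inf_{s\le t}f(s,y)\Big).
$$

The map is Lipschitz for the supremum norm on every rectangle $[0,T]\times[-T,T]$. The continuous mapping theorem proves (2), jointly with (1).

**The symmetric difference.** Setting $y=0$ in (2) gives the first limit in (3). Adding its two coordinates gives $\sigma(2M-B')$, and Pitman's theorem yields the second limit. At $t=1$, Lévy's identities give the limit law $\sigma|B_1|$ for each of $L_n/\sqrt n$ and $R_n/\sqrt n$. Finally, $X_1$ has the law of the norm of a standard Gaussian vector in $\mathbb R^3$, so $\sigma X_1$ has density

$$
\sqrt{\frac2\pi}\,\frac{x^2}{\sigma^3}\,e^{-x^2/(2\sigma^2)}=\frac{e^3x^2}{2\sqrt\pi}\,e^{-e^2x^2/4},\qquad x>0 .
$$

This completes the proof. ∎

**Remark.** The constant in (1) has a simple explanation. The size $|S_n|$ depends only on the relative order of $x_1,\dots,x_n$, whereas $A_n$ depends only on their unordered set of values. The two are therefore independent, and $\operatorname{Var}|S_n|=\operatorname{Var}D_n-\operatorname{Var}A_n$ for every $n$. This matches the relation $(3-e)/e^2=2/e^2-(e-1)/e^2$ between the variances of the limits.

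## References

1. N. Alon, D. Elboim and A. Sly, *On a random model of forgetting*, Ann. Appl. Probab. 34 (2024); arXiv:2203.02614.
2. I. Ben-Ari, *An empirical process interpretation of a model of species survival*, arXiv:1210.1112.
3. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
4. M. Formentin and J. M. Swart, *The limiting shape of a full mailbox*, ALEA 13 (2016), 1151–1164; arXiv:1511.04261.
5. A. Georgiou, M. Katkov and M. Tsodyks, *Retroactive interference model of forgetting*, J. Math. Neurosci. 11 (2021).
6. B. Hajek, *Hitting-time and occupation-time bounds implied by drift analysis with applications*, Adv. Appl. Probab. 14 (1982), 502–525.
7. P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.
8. J. W. Pitman, *One-dimensional Brownian motion and the three-dimensional Bessel process*, Adv. Appl. Probab. 7 (1975), 511–526.
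9. J. M. Swart, *A simple rank-based Markov chain with self-organized criticality*, Markov Process. Related Fields 23 (2017); arXiv:1405.3609.
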